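# Leading Terms and Centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer a question of Miasnikov: every finitely generated subalgebra $A\neq k$ of a free group algebra has a nonconstant homomorphism to $k[t^{\pm1}]$. We also show that the finite transcendence degrees of subfields of the Linnell skew field of a finitely generated RFRS group are exactly the ranks of its finitely generated abelian subgroups. Together these give a form of Bergman's centralizer theorem for orientable surface groups and for hyperbolic subgroups of right-angled Artin groups.

## 1. Introduction

Commuting elements of a free group are easy to describe, but commuting linear combinations are not. The model result is Bergman's theorem [Be] that the centralizer of a nonscalar element of a free algebra over a field $k$ is a polynomial ring in one variable. Bergman first shows that the centralizer is the coordinate ring of a nonsingular curve. He then identifies the curve by showing that every finitely generated subalgebra other than $k$ has a nonconstant homomorphism to $k[t]$.

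Miasnikov [Mi] carried the first step over to free group algebras and asked for a counterpart of the second [Mi, Open Question 7.1]. Myasnikov and Miasnikov [MM] recently showed that the centralizer is always $k[t]$ or $k[t^{\pm1}]$, which answers the question for commutative subalgebras. We answer it in general, and for a much larger class of groups.

**Theorem 1.1.** *Let $G$ be residually torsion-free nilpotent, and let $A\neq k$ be a finitely generated subalgebra of $kG$. Then there is a homomorphism $A\to k[t^{\pm1}]$ whose image is not $k$.*

The first step becomes harder if one allows division. If $G$ is residually finite rationally solvable (RFRS), then $kG$ has a canonical skew field of fractions $D_G$, the *Linnell skew field*. For a free group this is the free field, whose centralizers and subfields were studied by Cohn [Co] and Schofield [Sc]. For poly-$\mathbb Z$ groups, Resco [Re] bounded the transcendence degree of subfields by the Hirsch length, and Brookes [Br] related the global dimension of a quantum torus to its commutative subtori. These arguments rely on coproduct decompositions or on the Noetherian property, and a general RFRS group provides neither. Our second result shows that the abelian subgroups of $G$ nevertheless control all subfields.

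**Theorem 1.2.** *Let $G$ be a finitely generated RFRS group and $k$ any field. Suppose that $L$ is a commutative subfield of $D_G$, containing $k$, of finite transcendence degree $d$ over $k$. Then $G$ contains $\mathbb Z^d$, and $L$ is finitely generated over $k$.*

The bound is sharp, since a subgroup $\mathbb Z^d$ generates a rational function field in $d$ variables. For example, the skew field of a right-angled Artin group determines the clique number of the defining graph.

**Corollary 1.3.** *Let $G$ be a finitely generated RFRS group which does not contain $\mathbb Z^2$, and let $x\in D_G\smallsetminus k$.*

1. *The centralizer of $x$ in $D_G$ is commutative, and is a finite extension of $k(x)$.*
2. *If $G$ is also residually torsion-free nilpotent and $x\in kG$, then there is $u\in D_G$ such that every element of $kG$ commuting with $x$ is a Laurent polynomial in $u$.*

Right-angled Artin groups and finitely generated residually free groups are RFRS and residually torsion-free nilpotent; see [KS], [DK] and [OS, Lemma 6.2]. So the corollary applies to their hyperbolic subgroups, and in particular to closed orientable surface groups of genus at least two. To our knowledge it was previously known only for free groups. We do not claim that $u$ can be chosen in $kG$, and we do not treat matrix rings over $D_G$ or groups which are only virtually RFRS.

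The proof of Theorem 1.2 has two ingredients. The first is an action of $D_G^\times$ on $G$ by leading terms. Such actions go back to Dubrovin [Du]; see also [Gr]. A finiteness theorem of Okun and Schreve [OS] implies that, for suitable orders, each element acts equivariantly with respect to a finite index subgroup. Thus $L$ acquires a valuation, and each finitely generated subgroup of the value group virtually embeds in $G$.

The value group could a priori be too small: the field $k((t))$ has value group $\mathbb Z$ and infinite transcendence degree. The second ingredient rules this out. We view $D_G$ as a module over a Noetherian crossed product built from $L$ and a free abelian section of $G$. A variant of Resco's homological argument, familiar from the theory of holonomic $\mathcal D$-modules, produces a small submodule. If the rank of the value group were less than $d$, leading terms would show that this submodule is not small.

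The proof of Theorem 1.1 is short and independent of this material.

## 2. Linnell skew fields

Throughout, subalgebras and subfields contain $k$, subfields are commutative, and homomorphisms of algebras are $k$-linear.

Let $\Delta$ be a skew field and $Q$ a free abelian group of finite rank $s$. A *crossed product* $\Delta*Q$ is a $Q$-graded ring whose identity component is $\Delta$ and each of whose components contains a unit. It is an iterated skew Laurent polynomial ring. Hence it is a Noetherian domain of global dimension at most $s$ [MR, Theorem 7.5.3], and it has an Ore skew field of fractions $\operatorname{Ore}(\Delta*Q)$.

Given a translation invariant total order $<$ on $Q$, let $\operatorname{lt}_<$ send a nonzero element of $\Delta*Q$ to its homogeneous component of least degree. This map is multiplicative, and it extends to the nonzero elements of $\operatorname{Ore}(\Delta*Q)$ as the leading term of the Malcev–Neumann expansion.

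Until Section 6, $G$ is a finitely generated RFRS group. By [OS, Theorem 6.3], this is equivalent to the existence of normal subgroups $K_i\le H_i$ of $G$ such that:

- $G=K_0\ge K_1\ge\cdots$ and $\bigcap K_i=1$;
- each $H_i$ has finite index in $G$;
- $Q_i=K_i/K_{i+1}$ and $H_i/K_i$ are free abelian of finite rank.

We fix such subgroups. Note that *$H_m$ acts trivially on $Q_i$ for $i<m$*. Indeed, it fixes the image of $H_m\cap K_i$, which has finite index in the torsion-free group $Q_i$.

Suppose a skew field is generated by $kG$, and for $S\le G$ let $D_S$ be the skew subfield generated by $kS$. The skew field is *Linnell* if, for every $S$, representatives of distinct cosets of $S$ are linearly independent over $D_S$. A Linnell skew field $D_G$ exists over every field [Ja, Gr], and it is unique [Hu]. We use the following standard properties.

**Lemma 2.1** ([OS, Lemmas 3.1 and 3.2]). *Let $K\lhd S\le G$.*

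1. *The ring generated by $D_K$ and $S$ is a crossed product $D_K*S/K$.*
2. *If $S/K$ is finite, then $D_S=D_K*S/K$.*
3. *If $S/K$ is free abelian of finite rank, then $D_S=\operatorname{Ore}(D_K*S/K)$.*

## 3. Leading terms

Let $\omega=(<_0,<_1,\dots)$ be a sequence of translation invariant total orders on the groups $Q_i$. For $h\in G$, let $h\omega$ be the sequence obtained by transporting each order along $q\mapsto hqh^{-1}$. The sequence $\omega$ defines a left invariant order on $G$: if $g^{-1}h\in K_i\smallsetminus K_{i+1}$, then $g<h$ when the image of $g^{-1}h$ in $Q_i$ is positive. Each $K_m$ is convex, so the order descends to $G/K_m$.

For $f\in D_G^\times$ we define nonzero elements $\lambda_m^\omega(f)$ recursively. Each lies in a set $gD_{K_m}$, and we call $gK_m$ its *degree*. Put $\lambda_0^\omega(f)=f$. If $\lambda_m^\omega(f)=gc$ with $c\in D_{K_m}$, put
$$\lambda_{m+1}^\omega(f)=g\operatorname{lt}_{<_m}(c).$$
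This does not depend on the choice of $g$. Clearly $\lambda^\omega_m(f)$ depends only on the first $m$ orders.

**Theorem 3.1** (Okun–Schreve [OS, Theorem 5.1 and its proof]). *For every $f\in D_G^\times$ there is an integer $n(f)$ such that, for all $\omega$, the element $\lambda^\omega_{n(f)}(f)$ is a scalar multiple of an element of $G$.*

In [OS] this is phrased in terms of iterated leading coefficients, taken over all orders. The two formulations agree because
$$g\operatorname{lt}_{<}(g^{-1}cg)=\operatorname{lt}_{g<}(c)\,g. \tag{3.1}$$

So the sequence $\lambda_m^\omega(f)$ is constant for $m\ge n(f)$. We denote the group element which occurs in it by $v^\omega(f)$, and call it the *value* of $f$. It belongs to the degree of $\lambda_m^\omega(f)$ for every $m$.

**Lemma 3.2.** *Let $f,f'\in D_G^\times$.*

1. *If $h=v^\omega(f')$, then $v^\omega(ff')=v^{h\omega}(f)\,h$.*
2. *If $v^\omega(f)<v^\omega(f')$, then $f+f'\ne0$ and $v^\omega(f+f')=v^\omega(f)$.*
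3. *If $v^\omega(f)=v^\omega(f')$, then for some $a\in k^\times$ the element $f-af'$ is zero or has larger value.*

*Proof.* (1) We show by induction that $\lambda_m^\omega(ff')=\lambda_m^{h\omega}(f)\lambda_m^\omega(f')$. Write the two factors as $gc$ and $hc'$ with $c,c'\in D_{K_m}$. Their product is $gh(h^{-1}ch)c'$, so by (3.1)
$$\lambda_{m+1}^\omega(ff')=gh\operatorname{lt}_{<_m}(h^{-1}ch)\operatorname{lt}_{<_m}(c')=g\operatorname{lt}_{h<_m}(c)\cdot h\operatorname{lt}_{<_m}(c').$$

For (2) and (3), the usual rules for the leading term of a sum pass from $\operatorname{lt}$ to $\lambda_m^\omega$ by induction on $m$. Namely, if $\lambda_m^\omega(f)$ and $\lambda_m^\omega(f')$ have different degrees, then $\lambda_m^\omega(f+f')$ is the one of smaller degree. If they have the same degree and nonzero sum, then $\lambda_m^\omega(f+f')$ is that sum. If they cancel, then $f+f'=0$ or $\lambda_m^\omega(f+f')$ has larger degree. Now take $m\ge n(f),n(f')$. ∎

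From now on we fix $\omega$ and write $v=v^\omega$. For $f\in D_G^\times$ and $h\in G$ put
$$f\cdot h=v(fh)=v^{h\omega}(f)\,h.$$

**Proposition 3.3.**

1. *This is an order-preserving action of $D_G^\times$ on $G$, and $v(ff')=f\cdot v(f')$.*
2. *A nonempty sum of elements with distinct values is nonzero. Every finite dimensional $k$-subspace of $D_G$ has a basis with distinct values.*
3. *If $u\in H_m$, then $f\cdot(hu)\in(f\cdot h)uK_m$. In particular, the action descends to $G/K_m$ and to $G/H_m$.*
4. *If $u\in H_m$ and $m\ge n(f)$, then $f\cdot(hu)=(f\cdot h)u$.*

*Proof.* (1) The formula is Lemma 3.2(1), and it implies that we have an action. If $h<h'$, then $v(fh+fh')=f\cdot v(h+h')=f\cdot h$. Since $f\cdot h\neq f\cdot h'$, the left side is the smaller of the two, so $f\cdot h<f\cdot h'$.

(2) The first statement follows from Lemma 3.2(2). It shows that a finite dimensional subspace has only finitely many values. Choose one element for each value. By Lemma 3.2(3) these span the subspace.

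For (3) and (4), the sequences $hu\omega$ and $h\omega$ agree in their first $m$ places. Hence $v^{hu\omega}(f)$ and $v^{h\omega}(f)$ agree modulo $K_m$, and they are equal if $m\ge n(f)$. ∎

### 3.1. Value groups

Let $L$ be a subfield of $D_G$, and let $\Gamma=v(L^\times)\subset G$. This is the orbit of $1$ under the abelian group $L^\times$, so the stabilizer of $1$ fixes it pointwise. Thus $\Gamma$ is a quotient group of $L^\times$, and the order of $G$ makes it an ordered abelian group. Its group law need not be the restriction of the one on $G$.

Monomials in elements with $\mathbb Z$-independent values have distinct values. Therefore $\operatorname{rank}\Gamma\le\operatorname{trdeg}_kL$.

**Lemma 3.4.** *Suppose that $\Gamma$ has finite rank $r$.*

1. *$G$ contains $\mathbb Z^r$.*
2. *For large $m$, the set $\Gamma'=\Gamma\cap H_m$ is a finite index subgroup of $\Gamma$, and the projection $\Gamma'\to H_m/K_m$ is an injective homomorphism.*

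*Proof.* (1) Choose $x_1,\dots,x_r\in L^\times$ with independent values, and choose $m\ge n(x_i)$ for all $i$. They generate a group $X\cong\mathbb Z^r$ on which $v$ is injective. By Proposition 3.3(4), the action of $X$ commutes with right multiplication by $H_m$. Let $X_0$ be the finite index subgroup fixing the point $H_m\in G/H_m$. For $x,y\in X_0$ we have $v(y)\in H_m$, so
$$v(xy)=x\cdot v(y)=v(x)v(y).$$
Hence $v$ embeds $X_0$ in $G$ as a subgroup.

(2) The sets $\Gamma\cap K_m$ and $\Gamma\cap H_m$ are the images in $\Gamma$ of the stabilizers of the base points of $G/K_m$ and $G/H_m$. So they are subgroups, and the second has finite index. The subgroups $\Gamma\cap K_m$ are convex and descending, with trivial intersection. An ordered abelian group of finite rank has only finitely many convex subgroups, so $\Gamma\cap K_m$ is trivial for large $m$. Finally, the projection is a homomorphism by Proposition 3.3(3). ∎

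Fix $m$ as in Lemma 3.4(2), and put
$$H=H_m,\qquad K=K_m,\qquad Q=H/K,\qquad \Delta=D_K.$$
We regard $\Gamma'$ as a subgroup of $Q$. Note that $v(\Delta^\times)\subset K$, since $\lambda^\omega_m(\delta)=\delta$ for $\delta\in\Delta^\times$.

**Lemma 3.5.** *Let $Q'\le Q$ meet $\Gamma'$ trivially, and let $u_1,\dots,u_l\in H$ represent distinct elements of $Q'$. Let $e\in D_G^\times$ satisfy $v(e)\in H$, and let $p_1,\dots,p_n\in L$ be linearly independent over $k$. Then the elements $p_ieu_j$ are right linearly independent over $\Delta$.*

*Proof.* Since $k$ is central and contained in $\Delta$, we can replace the $p_i$ by any basis of their span. So we may assume that they have distinct values. By Proposition 3.3(3), for $\delta\in\Delta^\times$ the value of $p_ieu_j\delta$ lies in the coset $p_i\cdot(v(e)u_jK)$.

Suppose that $(i,j)$ and $(i',j')$ give the same coset. Applying $p_{i'}^{-1}$, we get
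$$v(p_{i'}^{-1}p_i)\,v(e)u_jK=v(e)u_{j'}K.$$
So $v(p_{i'}^{-1}p_i)$ lies in $\Gamma'$, and since $Q$ is abelian it lies in $Q'$. Hence it is trivial, which gives $i=i'$ and then $j=j'$. Thus the nonzero terms of a $\Delta$-linear combination have distinct values, and Proposition 3.3(2) applies. ∎

## 4. Small modules

In this section $\Lambda=\Delta*Q$ is any crossed product of a skew field with a free abelian group of rank $s$. Adjoining central variables gives
$$R=\Lambda[x_1^{\pm1},\dots,x_d^{\pm1}]=\Delta*P,\qquad P=Q\times\mathbb Z^d.$$

For a direct summand $B\le P$, put $\Delta_B=\operatorname{Ore}(\Delta*B)$. The nonzero elements of $\Delta*B$ are permuted by conjugation by homogeneous units, so they form an Ore set in $R$. The localization is $R_B=\Delta_B*P/B$. It is flat over $R$ on both sides, and its global dimension is at most the rank of $P/B$.

For a right $R$-module $M$ put
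$$\operatorname{rk}_BM=\dim_{\Delta_B}(M\otimes_RR_B).$$
This is additive in short exact sequences. It is the maximal number of elements of $M$ which are independent over $\Delta*B$.

We call $M$ *small* if it is finitely generated and $\operatorname{rk}_BM=0$ for every direct summand $B$ of rank greater than $s$. Submodules and quotients of small modules are small.

**Lemma 4.1.** *If $M$ is small and $B$ is a direct summand of rank $s$, then $\operatorname{rk}_BM$ is finite.*

*Proof.* Let $t_1,\dots,t_d$ be homogeneous units whose degrees give a basis of $P/B$, and put $M_B=M\otimes_RR_B$. Since $M$ is small, $M_B$ is a torsion module over each skew Laurent ring $\Delta_B[t_i^{\pm1}]$. So if $W\subset M_B$ is a finite dimensional $\Delta_B$-subspace, then so is $\sum_jWt_i^j$. Start with the span of a finite generating set and apply this for $i=1,\dots,d$ in turn. The result is all of $M_B$. ∎

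**Proposition 4.2.** *Let $V$ be a right module over $R_Q=\Delta_Q[x_1^{\pm1},\dots,x_d^{\pm1}]$ which is finite dimensional over $\Delta_Q$. Then $V$ has a small $R$-submodule $M$ such that $V/M$ is a torsion $\Lambda$-module.*

*Proof.* Let $W=\operatorname{Hom}_{\Delta_Q}(V,\Delta_Q)$, a left $R_Q$-module. Let $N\subset W$ be the $R$-submodule generated by a $\Delta_Q$-basis, so that $R_Q\otimes_RN=W$. Put
$$E=\operatorname{Ext}^d_R(N,R).$$
Since $R$ is Noetherian, $E$ is a finitely generated right $R$-module. By flatness,
$$E\otimes_RR_B\cong\operatorname{Ext}^d_{R_B}(R_B\otimes_RN,\,R_B)$$
for every direct summand $B$. If $B$ has rank greater than $s$, then $R_B$ has global dimension less than $d$ and the right side vanishes. So $E$ is small.

Now take $B=Q$. The Koszul complex of the commuting endomorphisms $x_i\otimes1-1\otimes x_i$ of $R_Q\otimes_{\Delta_Q}W$ is a free resolution of $W$ of length $d$. The top cohomology of its dual is $\operatorname{Hom}_{\Delta_Q}(W,\Delta_Q)$, with each $x_i$ acting by its transpose. Hence $E\otimes_RR_Q\cong V$, and we let $M$ be the image of $E$ in $V$. ∎

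## 5. Subfields

*Proof of Theorem 1.2.* Let $x_1,\dots,x_d$ be a transcendence basis of $L$, and let $r\le d$ be the rank of the value group $\Gamma$. Choose $H$, $K$, $Q$ and $\Delta$ as in Section 3.1, let $s$ be the rank of $Q$, and put $\Lambda=\Delta*Q$.

By Lemma 2.1, $\Delta_Q=D_H$, and $V=D_G$ is a finite dimensional right $D_H$-vector space. Letting the variables act through left multiplication by $x_1,\dots,x_d$ makes $V$ a right $R_Q$-module. Left multiplication by any $y\in L^\times$ is an automorphism of this module.

Call a small submodule $M\subset V$ *full* if $V/M$ is $\Lambda$-torsion. Full submodules exist by Proposition 4.2. Each contains a nonzero element $e\in\Lambda$, namely a multiple of $1\in V$. Such an $e$ is a sum of terms with values in distinct cosets of $K$ in $H$, so $v(e)\in H$.

Choose a direct summand $Q'\le Q$ of rank $s-r$ which meets $\Gamma'$ trivially, and put $B=Q'\times\mathbb Z^d$.

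**Claim.** *If $y_1,\dots,y_n\in L$ are linearly independent over $k(x_1,\dots,x_d)$, then $y_1e,\dots,y_ne$ are independent over $\Delta*B$.*

Indeed, a relation over $\Delta*B$ is a right $\Delta$-linear relation among elements $y_ix^aeu_j$, where $a\in\mathbb Z^d$ and the $u_j$ represent distinct elements of $Q'$. The elements $y_ix^a$ are linearly independent over $k$, so the claim follows from Lemma 3.5.

Taking $n=1$ and $y_1=1$ gives $\operatorname{rk}_BM>0$. Since $M$ is small, the rank $s-r+d$ of $B$ is at most $s$. Thus $r=d$, and $G$ contains $\mathbb Z^d$ by Lemma 3.4(1).

It remains to prove finite generation. Now $B$ has rank $s$, so by Lemma 4.1 we can choose a full submodule $M$ for which $\operatorname{rk}_BM$ is finite and minimal. For $y\in L^\times$, the submodules $yM$ and $M\cap yM$ are also full. Therefore
$$\operatorname{rk}_B(M\cap yM)\ge\operatorname{rk}_BM=\operatorname{rk}_B(yM),$$
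and so $(M+yM)/M\cong yM/(M\cap yM)$ has rank zero. It follows that, for any $y_1,\dots,y_n\in L^\times$,
$$\operatorname{rk}_B(M+y_1M+\dots+y_nM)=\operatorname{rk}_BM.$$
The claim now gives $[L:k(x_1,\dots,x_d)]\le\operatorname{rk}_BM<\infty$. ∎

## 6. Twisting by characters

We turn to Theorem 1.1. The naive approach is to pass to smaller and smaller nilpotent quotients, but at some stage the image of $A$ may collapse to $k$. When this happens, we first rescale by a character, just enough to keep one generator alive.

*Proof of Theorem 1.1.* Choose a nonscalar element of $A$, and a torsion-free nilpotent quotient of $G$ into which its support together with $1$ injects. The image of $A$ is nonscalar and lies in the group algebra of a finitely generated subgroup. So we may assume that $G$ is finitely generated, torsion-free and nilpotent.

We induct on the Hirsch length $h$. If $h=1$, then $kG=k[t^{\pm1}]$ and there is nothing to prove.

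Let $h\ge2$. Choose a central element $z\neq1$ such that $\bar G=G/\langle z\rangle$ is torsion-free, and put $\zeta=z-1$. Then $\zeta$ is a central non-zero-divisor, $kG/\zeta kG=k\bar G$, and $\bigcap_m\zeta^mkG=0$. If the image of $A$ in $k\bar G$ is not $k$, we are done by induction. Otherwise, after subtracting scalars, $A$ is generated by elements $a_1,\dots,a_n\in\zeta kG$.

Choose a surjective character $\psi\colon G\to\mathbb Z$ with $\psi(z)=0$. It gives a grading $kG=\bigoplus_jR_j$ with $\zeta\in R_0$. If all the $a_i$ lie in $R_0=k[\ker\psi]$, we are again done by induction. So, after replacing $\psi$ by $-\psi$ if necessary, some $a_i$ has a nonzero component of positive degree.

For $b\in R_j$, let $o(b)$ be the largest $m$ such that $b\in\zeta^mR_j$, with $o(0)=\infty$. Every homogeneous component of a generator has $o\ge1$. Let $\varepsilon>0$ be the minimum of $o(b)/j$ over all nonzero components $b\in R_j$ of the generators with $j>0$. Since $o(bb')\ge o(b)+o(b')$, the subspace
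$$\mathcal O=\bigoplus_j\{b\in R_j: o(b)\ge\varepsilon j\}$$
is a subalgebra, and it contains $A$.

Define a linear map $\theta\colon\mathcal O\to k\bar G$ as follows. For $b\in\mathcal O\cap R_j$, let $\theta(b)$ be the image of $\zeta^{-\varepsilon j}b$ if $\varepsilon j$ is a nonnegative integer, and let $\theta(b)=0$ otherwise. Then $\theta(b)\ne0$ exactly when $o(b)=\varepsilon j$.

The map $\theta$ is a homomorphism. Indeed, take homogeneous $b,b'\in\mathcal O$ of degrees $j,j'$. If $\varepsilon j$ and $\varepsilon j'$ are both nonnegative integers, then $\theta(bb')=\theta(b)\theta(b')$ by definition. Otherwise, say, $o(b)>\varepsilon j$. Then $o(bb')>\varepsilon(j+j')$, and both sides vanish.

Finally, $\theta$ preserves degrees and is nonzero on a component realizing $\varepsilon$. So $\theta(A)$ is a finitely generated subalgebra of $k\bar G$ different from $k$, and induction finishes the proof. ∎

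Finite generation cannot be dropped. Let $G$ be a nonabelian free group, let $I$ be the commutator ideal of $kG$, and let $A=k+I$. Suppose a homomorphism $\chi$ from $A$ to a field has $\chi(a)\ne0$ for some $a\in I$. Then $b\mapsto\chi(ba)/\chi(a)$ extends $\chi$ to a homomorphism on $kG$. This extension must kill $I$, a contradiction.

## 7. Centralizers

**Lemma 7.1.** *If $G$ is a finitely generated RFRS group, then $D_G\otimes_k\bar k$ is a domain.*

*Proof.* Let $D'$ be the Linnell skew field of $\bar kG$. The skew subfield generated by $kG$ is Linnell, so it is $D_G$, and values computed in $D_G$ and in $D'$ agree. By Proposition 3.3(2), a finite dimensional $k$-subspace of $D_G$ has a basis with distinct values, and such a basis remains independent over $\bar k$. Hence $D_G\otimes_k\bar k$ embeds in $D'$. ∎

*Proof of Corollary 1.3.* (1) By Proposition 3.3(2), the span of $1$ and $x$ contains an element with nontrivial value, so $x$ is transcendental over $k$. Let $C$ be the centralizer of $x$. It is a skew field whose center contains $k(x)$.

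By Theorem 1.2, a maximal subfield of $C$ has transcendence degree one and is finitely generated, so it is finite over $k(x)$. A skew field with a maximal subfield of finite degree over the center is finite dimensional over the center [La, Theorem 15.8]. Thus $C$ is finite dimensional over $k(x)$.

By Lemma 7.1, $C\otimes_k\bar k$ is a domain of finite dimension over $\bar k(x)$, and hence is a skew field. It is commutative by Tsen's theorem.

(2) Let $A=C\cap kG$, and let $F\subset C$ be its field of fractions. Since $F$ is finite over $k(x)$, there is a finitely generated subalgebra $A_0\subset A$ with field of fractions $F$.

Let $A_1$ be any finitely generated algebra with $A_0\subset A_1\subset A$. By Theorem 1.1 it has a nonconstant homomorphism to $k[t^{\pm1}]$. Every proper quotient of $A_1$ is finite dimensional, and $k$ is the only finite dimensional subalgebra of $k[t^{\pm1}]$. So this homomorphism is injective.

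By Lüroth's theorem, $F=k(u)$ for some $u$. The elements of $A_1$ can have poles only at the places of $F$ lying below $t=0$ and $t=\infty$. Thus they have at most two poles altogether, and these are $k$-rational. The set of poles increases with $A_1$, so the same holds for $A$. After a fractional linear change of $u$, the poles lie in $\{0,\infty\}$, and then $A\subset k[u^{\pm1}]$. ∎

For a free group, the centralizer $A$ is the coordinate ring of a nonsingular curve by [Mi]. So it is isomorphic to $k[u]$ or $k[u^{\pm1}]$, and we obtain a new proof of this result of [MM].
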